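\documentclass{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\phi}{\varphi}
\renewcommand{\emptyset}{\varnothing}
\newcommand{\ol}{\overline}
\newcommand{\dia}{\Diamond}
\newcommand{\Focus}{\ensuremath{\mathsf{Focus}}}
\newcommand{\Clos}{\mathsf{Clos}}
\newcommand{\age}{\mathsf{age}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\step}{\mathsf{step}}
\newcommand{\PSPACE}{\mathrm{PSPACE}}
\newcommand{\EXPTIME}{\mathrm{EXPTIME}}
\newcommand{\claim}[1]{\medskip\noindent\textbf{Claim #1:}}
\newcommand{\claimproof}[1]{\smallskip\noindent\textbf{Proof of Claim #1:}}
\newcommand{\claimend}{\hfill$\dashv$\medskip}

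\title{Cut elimination in polynomial space\\ for the alternation-free modal mu-calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Afshari and Kloibhofer proved cut elimination for the cyclic system \Focus{} for the alternation-free modal $\mu$-calculus, with an upper bound of Ackermannian growth. We show that \emph{polynomial space} suffices to transform a \Focus-proof into a cut-free and contraction-free proof, written as a graph of single exponential size. This is optimal: the choices made in the cut-free proofs are $\PSPACE$-hard, under non-uniform and under $\Sigma_2$-reductions, whichever procedure produces them. Proof search cannot achieve the same bound unless $\PSPACE=\EXPTIME$.
\end{abstract}

\section{Introduction}

The alternation-free fragment of the modal $\mu$-calculus consists of the formulas in which least and greatest fixpoints do not depend on each other. Marti and Venema \cite{MV} gave it a cyclic proof system, \Focus, in which the soundness of a cycle is witnessed by one bit of annotation per formula. The system is complete without cut. One can therefore remove the cuts from a proof by discarding it and searching for a new one. This approach is available for other propositional fixpoint logics too \cite{HNT}, but it makes no use of the given proof.

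Syntactic cut elimination for fixpoint logics has mostly been studied for infinite proofs. Examples are \cite{FS,SS}, the theorem of Bauer and Saurin for the full modal $\mu$-calculus \cite{BS}, and the recent reducibility method of Curzi and Leigh \cite{CL}. There the cut-free proof is an infinite object, which need not be regular. Afshari and Kloibhofer gave procedures that stay within a cyclic system, first for a temporal logic \cite{AK24} and then for \Focus{} \cite{AK}. The latter is the closest work to ours. Its termination proof uses well-quasi-orders and gives a bound comparable to the Ackermann function. The authors ask for the precise complexity and for a tighter bound.

In this article we determine the complexity of eliminating cuts from \Focus-proofs, using a new procedure. We allow proofs to share subproofs, so that they become finite graphs. Such a graph unravels into an ordinary \Focus-proof. There are three results.
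\begin{enumerate}
\item \textbf{Efficiency.} A proof $\pi$ can be transformed into a cut-free and contraction-free proof graph in working space polynomial in the length of $\pi$ (Theorem~\ref{thm.main}).
\item \textbf{Comparison with proof search.} Proof search also gives graphs of exponential size. However, it cannot produce them in polynomial space unless $\PSPACE=\EXPTIME$ (Proposition~\ref{prop.search}). So, barring this collapse, the procedure makes essential use of $\pi$.
\item \textbf{Optimality.} Some sequents with short \Focus-proofs need cut-free proof graphs of exponential size. More strongly, for every quantified Boolean formula there is a sequent with a short \Focus-proof such that each of its cut-free proofs evaluates the formula (Theorem~\ref{thm.lower}). Consequently, cut-free proofs can always be described by circuits of size polynomial in the proof with cuts if and only if $\PSPACE\subseteq\mathrm{P/poly}$.
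\end{enumerate}

Several ingredients come from earlier work. From \cite{AK} we take the reduction of cut formulas one component at a time, the use of multicuts (see also \cite{FS}), and the observation that only one side of such a cut can carry the focus. We read proofs as strategies, as in \cite{NW}, and use the breakpoint construction \cite{MH}, progress measures \cite{Ju} and bounded counters \cite{BJW}. Our modal reduction refines the Horn closure argument behind the feasible disjunction property \cite{BM,FFF,Je}. The cost of exploring a cut-reduced proof locally was studied for bounded arithmetic in \cite{AB}. The new parts are a bound on the size of multicuts that is compatible with termination, its combination with a space-efficient folding step, and the lower bound.

\paragraph{Overview of the paper.}
Sections~\ref{sec.prelim} and~\ref{sec.focus} fix the logic and the proof system. Section~\ref{sec.strategy} explains the strategy and introduces rankings, our intermediate form of proofs. Section~\ref{sec.block} removes the cuts on one block of formulas, and Section~\ref{sec.theorem} derives the cut elimination theorem. The lower bound is proved in Section~\ref{sec.lower}. Section~\ref{sec.conc} lists what remains open.

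\section{Preliminaries}\label{sec.prelim}

\subsection{The alternation-free modal $\mu$-calculus}

We use the grammar
\[
\phi::=p\mid\ol p\mid x\mid\phi\lor\phi\mid\phi\land\phi\mid\dia\phi\mid\Box\phi\mid\mu x.\phi\mid\nu x.\phi .
\]
The negation $\ol\phi$ exchanges $p$ with $\ol p$, $\lor$ with $\land$, $\dia$ with $\Box$ and $\mu$ with $\nu$. We write $\phi\to\psi$ for $\ol\phi\lor\psi$. As in \cite{AK}, \emph{formulas} are closed, guarded and alternation-free. Thus in a subformula $\eta x.\psi$, with $\eta\in\{\mu,\nu\}$, each free occurrence of $x$ in $\psi$ lies under a modality of $\psi$ and under no binder of $\psi$ of the opposite kind.

The \emph{successors} of a Boolean or modal formula are its immediate subformulas. The successor of $\eta x.\psi$ is its unfolding $\psi[\eta x.\psi/x]$. The \emph{closure} $\Clos(\Gamma)$ of a finite set $\Gamma$ of formulas is the graph generated from $\Gamma$ by this relation. Each of its vertices is determined by an occurrence of a subformula in $\Gamma$. So the closure has linear size, and it can be computed in polynomial space. In the output of an algorithm, formulas are named by their vertices.

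A \emph{component} is a strongly connected component of the closure. Every cycle contains a modal formula and a fixpoint formula. No component contains both a $\mu$-formula and a $\nu$-formula \cite[Section 2.1]{AK}. Following \cite{AK}, we call a component and its members \emph{navy} if it contains a $\nu$-formula.

\subsection{Polynomial space}

Space bounds do not count the output tape. Consider a graph whose vertices are strings of length $s$ and whose edge relation is given by an oracle. By Savitch's algorithm \cite{Sa}, reachability can be decided in space polynomial in $s$. If the graph is acyclic, adding a counter to the vertices also gives the length of a longest path from a given vertex. Counting and minimising over strings of polynomial length take polynomial space as well.

\section{The \Focus{} system}\label{sec.focus}

A \emph{sequent} is a finite multiset of annotated formulas $\phi^a$, where $a=f$ (in focus) or $a=u$ (out of focus). We write $\Sigma^-$ for the set of formulas occurring in $\Sigma$. The rules, in the version of \cite{AK}, are shown in Figure~\ref{fig.rules}.

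\begin{figure}[htb]
\begin{gather*}
\frac{}{p^a,\ol p^{\,b}}\,\mathsf{Ax}\qquad
\frac{\phi^a,\psi^a,\Sigma}{(\phi\lor\psi)^a,\Sigma}\,{\lor}\qquad
\frac{\phi^a,\Sigma\quad\psi^a,\Sigma}{(\phi\land\psi)^a,\Sigma}\,{\land}\qquad
\frac{\phi^a,\Sigma}{\Box\phi^a,\dia\Sigma}\,{\Box}\\[1ex]
\frac{\phi[\mu x.\phi/x]^u,\Sigma}{\mu x.\phi^a,\Sigma}\,\mu\qquad
\frac{\phi[\nu x.\phi/x]^a,\Sigma}{\nu x.\phi^a,\Sigma}\,\nu\qquad
\frac{\Sigma}{\phi^a,\Sigma}\,\mathsf w\qquad
\frac{\phi^a,\phi^a,\Sigma}{\phi^a,\Sigma}\,\mathsf c\\[1ex]
\frac{\Delta^f,\Sigma}{\Delta^u,\Sigma}\,\mathsf f\qquad
\frac{\Delta^u,\Sigma}{\Delta^f,\Sigma}\,\mathsf u\qquad
\frac{\Sigma_0,\phi^u\quad\ol\phi^{\,u},\Sigma_1}{\Sigma_0,\Sigma_1}\,\mathsf{cut}
\end{gather*}
\caption{The rules of \Focus.}\label{fig.rules}
\end{figure}

Paths run from conclusions to premises. A path is \emph{successful} if each of its sequents has a formula in focus, it contains no $\mathsf f$ rule, and it contains a $\Box$ rule. A \emph{\Focus-proof} is a finite derivation tree in which each leaf is an axiom or a repeat leaf. A repeat leaf has a designated ancestor with the same sequent, its \emph{companion}, and the \emph{repeat path} from the companion to the leaf must be successful. In \cite{AK} companions are marked by a rule $\mathsf D$ that leaves the sequent unchanged. We suppress it.

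\begin{definition}[Proof graph]
A \emph{proof graph} of $\Sigma$ is a finite directed graph with a root labeled $\Sigma$. Each vertex is labeled with a sequent and a rule, its outgoing edges lead to the premises of that rule, and every cycle is successful. We write $|\pi|$ for the length of a proof or proof graph $\pi$, and $|\Sigma|$ for the length of $\Sigma$.
\end{definition}

A \emph{trace} along a path follows an occurrence of a formula from each conclusion to a corresponding occurrence in the premise.

\begin{lemma}\label{lem.graphs}
\begin{enumerate}
\item Identifying repeat leaves with their companions turns a \Focus-proof into a proof graph. Conversely, a proof graph with $s$ vertices unravels into a \Focus-proof of height $O(s)$ that uses the same rules.
\item Every infinite path in a proof graph has a tail with a trace that stays in one navy component.
\end{enumerate}
\end{lemma}
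\begin{proof}
(1) In a tree with back edges, a subtree can be entered only at its root and left only by a back edge. Hence a cycle is the union of the repeat paths of the leaves on it, and so it is successful. Conversely, unravel the graph and stop each branch at the first repeated vertex. Every repeat path is then a cycle of the graph.

(2) Some tail visits only vertices that lie on cycles. It has no $\mathsf f$ rule, always has a formula in focus, and has infinitely many $\Box$ rules. On this tail each occurrence in focus descends from one in focus. K\"onig's Lemma gives an infinite trace in focus. The trace eventually stays in one component and unfolds fixpoints infinitely often. These are $\nu$-formulas, since the $\mu$ rule removes the focus.
\end{proof}

\section{Cut elimination strategy}\label{sec.strategy}

\subsection{Main ideas}

We group the rules between two modal steps into one round of a game. An opponent chooses premises at conjunctions and cuts, and the prover chooses a box formula. A proof then becomes a \emph{ranking}, which assigns to each annotated set of formulas a bound on the number of times that the focus will still be lost.

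Cuts are removed one block at a time, starting with a block that is not reachable from any other cut formula. To remove a block we run a multicut made of sequents of the previous ranking. We show that the multicut can be kept polynomially small while a measure decreases in every round. The measure is very large, but it is never computed.

If we simply iterated this construction, multicuts would be nested inside multicuts, and their size would be exponential. So after each block we \emph{fold} the resulting strategy back into a ranking. Each ranking is then computed in polynomial space from the previous one, always with the same polynomial, and there are only linearly many rankings.

\subsection{Rankings}

Until the end of Section~\ref{sec.theorem} we fix a proof graph $\pi$ of $\Sigma$ and put $\Phi:=\Clos(\Sigma^-)$. Cut formulas are kept in a separate graph $\Theta_0$. To build it, take a fresh copy of the closure of the cut formulas in the left premises of the cuts of $\pi$. Subdivide the edge leaving each modal formula by a new \emph{auxiliary} vertex. Then add a disjoint dual copy, so that negation exchanges the two copies.

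We call all vertices of $\Phi\cup\Theta_0$ formulas, and write $\Box\psi$ or $\dia\psi$ for a modal vertex with successor $\psi$. Components and navy formulas now refer to this graph. Fixpoint formulas and auxiliary vertices are called \emph{unary}. Let $n=O(|\pi|)$ be the number of vertices, and put
\[
M:=3^n,\qquad K:=M(M+1)+1 .
\]
A \emph{cut set} is a set $\Theta\subseteq\Theta_0$ closed under successors and negation. The following notions depend on a cut set $\Theta$.

\begin{definition}[Position and challenge]
A \emph{position} is a pair $(\Gamma,F)$ with $F\subseteq\Gamma\subseteq\Phi\cup\Theta$, where all formulas of $F$ are navy. The \emph{initial position} is $(\Sigma^-,\emptyset)$. There are at most $M$ positions.

A \emph{challenge} is a pair $(v,c)$ of the following kind.
\begin{enumerate}
\item $v$ assigns truth values to the propositions of $\pi$ and to the modal formulas of $\Theta$, with opposite values for a formula and its negation. It extends to all of $\Theta$ by evaluating $\land$ and $\lor$ and giving a unary formula the value of its successor. This is well defined because every cycle contains a modal formula.
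\item $c$ chooses a conjunct of each conjunction in $\Phi\cup\Theta$. For a false conjunction in $\Theta$ it chooses a false conjunct.
\end{enumerate}
A formula $\phi$ \emph{reaches} $\psi$ if a possibly empty path leads from $\phi$ to $\psi$ that leaves no modal formula and follows $c$ at conjunctions. The challenge is \emph{legal} at $\Gamma$ if every literal reached from $\Gamma$ is false. We let $B(\Gamma,v,c)$ consist of the modal formulas reached from $\Gamma$ and the false modal formulas of $\Theta$.
\end{definition}

Note that a false formula of $\Theta$ reaches only false formulas.

\begin{definition}[Round]
Let $(v,c)$ be legal at the position $(\Gamma,F)$ and let $B=B(\Gamma,v,c)$. An \emph{answer} is a formula $\Box\theta\in B$. It determines the \emph{next position} $(\Gamma',F')$, where
\[
\Gamma':=\{\theta\}\cup\{\psi\mid\dia\psi\in B\}.
\]
A formula $\chi\in\Gamma$ is a \emph{parent} of $\psi\in\Gamma'$ if both lie in the same navy component, and $\chi$ reaches a modal formula with successor $\psi$ that is a diamond or the answer. The set $F'$ consists of the formulas with a parent in $F$. If there are none, the round is a \emph{reset}, and $F'$ is instead the set of all navy formulas of $\Gamma'$.
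\end{definition}

A \emph{play} is a sequence of rounds from the initial position. A \emph{thread} is a sequence of formulas from consecutive positions of a play, each a parent of the next. After a reset that it spans, a thread is in the focus $F$ and stays there. Hence
\begin{equation}\label{eq.thread}
\text{at most one of the rounds spanned by a thread is a reset.}
\end{equation}

\begin{definition}[Ranking]
A \emph{$\Theta$-ranking} is a map $r$ from positions to $\{0,\dots,M\}\cup\{\infty\}$ that is finite on the initial position and satisfies the following condition. If $r(q)<\infty$, then every legal challenge at $q$ has an answer whose next position $q'$ satisfies $r(q')\le r(q)$, with strict inequality if the round is a reset.
\end{definition}

\subsection{Folding}

A \emph{strategy} has a finite set of states, each labeled with a position, and an initial state labeled with the initial position. Its partial transition function maps a state and a legal challenge to an answer and a state labeled with the next position. A play is \emph{complete} if it contains $K$ consecutive rounds without a reset. A strategy is \emph{terminating} if its transition function is defined for all legal challenges after each of its incomplete plays, and it has no infinite incomplete play.

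\begin{lemma}[Folding]\label{lem.fold}
Given an oracle for a terminating strategy whose states are strings of length $s$, one can compute a $\Theta$-ranking in space polynomial in $n+s$.
\end{lemma}
\begin{proof}
Consider pairs $(x,i)$, where $x$ is a state and $i\le K$ counts the rounds since the last reset or the start of the play. For $i<K$, each transition from $x$ to $x'$ gives an edge from $(x,i)$ to $(x',0)$ if it is a reset, and to $(x',i+1)$ otherwise. Keep only the pairs reachable from the initial state with counter $0$. This graph is acyclic because the strategy is terminating. Let $\rho(x,i)$ be the length of a longest path from $(x,i)$. For a position $q$ and $j\le K$ put
\[
\rho_j(q):=\min\{\rho(x,i)\mid i\le j\text{ and $x$ is labeled with }q\},
\]
with $\min\emptyset=\infty$. If $\rho_j(q)<\infty$, let $r_j(q)$ be the number of positions $q'$ with $\rho_0(q')<\rho_j(q)$. Otherwise let $r_j(q):=M+1$.

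Each $r_j(q)$ is non-increasing in $j$, and $0\le\sum_q r_j(q)\le M(M+1)$. Hence $r_j=r_{j+1}$ for some $j<K$. Take the least such $j$. We claim that $r_j$ is a ranking, where $M+1$ is read as $\infty$.

It is finite on the initial position. Suppose that $\rho_j(q)$ is attained at $(x,i)$. Answer a challenge as the strategy does at $x$, and let $q'$ be the next position. If the round is not a reset, then $\rho_{j+1}(q')<\rho_j(q)$, and so $r_j(q')=r_{j+1}(q')\le r_j(q)$. If it is a reset, then $\rho_j(q')\le\rho_0(q')<\rho_j(q)$. So every position counted in $r_j(q')$ is counted in $r_j(q)$, while $q'$ is counted only in the latter. Thus $r_j(q')<r_j(q)$.

The definition of $r_j$ uses only reachability, longest paths, minima and counting, so it can be evaluated within the stated space.
\end{proof}

\begin{lemma}\label{lem.initial}
A $\Theta_0$-ranking can be computed from $\pi$ in space polynomial in $|\pi|$.
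\end{lemma}
\begin{proof}
We define a strategy. A state consists of a position $(\Gamma,F)$, a vertex of $\pi$, and a mark on each occurrence in the sequent of that vertex. The mark says whether the occurrence descends from the root, from a left cut formula or from a right cut formula. So each occurrence names a vertex of $\Phi\cup\Theta_0$. We maintain that each named formula lies in $\Gamma$ or is the successor of an auxiliary vertex in $\Gamma$. The initial state is at the root of $\pi$.

Given a legal challenge $(v,c)$, follow a path in $\pi$. At a $\land$ rule take the premise chosen by $c$. At a cut take the premise whose cut formula is false. Every formula named on this path is reached from $\Gamma$ or is a false formula of $\Theta_0$. Hence all literals on the path are false and no axiom is met. Every cycle contains a $\Box$ rule, so the path arrives at one. The formulas in its conclusion lie in $B(\Gamma,v,c)$. Answer with its box formula and move to its premise. This preserves the invariant.

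An infinite play follows an infinite path of $\pi$. By Lemma~\ref{lem.graphs}(2) it has an infinite thread, and by \eqref{eq.thread} it has finitely many resets. So the strategy is terminating, and Lemma~\ref{lem.fold} applies.
\end{proof}

\section{Elimination of a block}\label{sec.block}

Let $\Theta$ be a non-empty cut set. Choose a component of $\Theta$ that no edge enters from the rest of $\Theta$. Its dual has the same property and at most one of the two is navy, so we may choose one that is not navy. The \emph{block} $C$ consists of this component and the auxiliary successors of its modal formulas. Then $\Theta':=\Theta\setminus(C\cup\ol C)$ is a cut set. Within $\Phi\cup\Theta$, no edge enters $C$ or $\ol C$ from outside. A modal formula lies in $C$ iff its successor does, and then that successor has no other incoming edge. The same holds for $\ol C$.

\begin{lemma}[Main Lemma]\label{lem.main}
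Given an oracle for a $\Theta$-ranking $r$, one can compute a $\Theta'$-ranking in space $n^{O(1)}$. The polynomial does not depend on $\Theta$ or $r$.
\end{lemma}

By Lemma~\ref{lem.fold} it suffices to construct a terminating strategy for $\Theta'$ with small states. We define the states in Subsection~\ref{sub.multi}, prove the size bound in Subsection~\ref{sub.sat}, define the transitions in Subsection~\ref{sub.red}, and prove termination in Subsection~\ref{sub.term}.

\subsection{Multicuts}\label{sub.multi}

Let $\Delta$ be the current set of formulas in a play for $\Theta'$. The \emph{age} of $\psi\in\Delta$ is the number of rounds spanned by a longest thread ending in $\psi$. All other formulas have age $0$. Thus the ages $\age'$ after a round are given by
\[
\age'(\psi)=\max\{\age(\chi)+1\mid\chi\text{ is a parent of }\psi\}.
\]
Here and below $\max\emptyset=0$. By \eqref{eq.thread}, ages are at most $2K-1$ in an incomplete play. So they are at most $A:=2K$ in all plays that concern us.

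For a $\Theta$-position $q=(\Gamma,F)$ with $r(q)<\infty$ define its \emph{weight} by
\[
\wt_\age(q):=(A+1)\,r(q)+1+\max\{A-\age(\chi)\mid\chi\in F\setminus\ol C\}.
\]
Note that $F\cap C=\emptyset$, as $C$ contains no navy formula. A smaller value of $r$ always gives a smaller weight, whatever the ages. Increasing the ages does not increase the weight.

The weight measures progress on the formulas that are kept. Progress on $\ol C$ is measured on a scale.

\begin{definition}[Scale and clause]
A \emph{scale} is a sequence $(\lambda_i,\kappa_i)_{1\le i\le L}$ of pairs of natural numbers with $\kappa_i<i$. We call $i$ a \emph{level}, $\lambda_i$ its \emph{label} and $\kappa_i$ its \emph{pointer}.

A \emph{clause over $(\Delta,\age)$} is a pair $(q,i)$ of a $\Theta$-position $q=(\Gamma,F)$ and a level $i$ such that
\[
r(q)<\infty,\qquad \wt_\age(q)\le\lambda_i,\qquad \Gamma\setminus(C\cup\ol C)\subseteq\Delta .
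\]
The formulas in $\Gamma\cap(C\cup\ol C)$ are its \emph{bounded formulas}. Those in $C$ have \emph{bound} $i$, those in $\ol C\setminus F$ have bound $i-1$, and those in $\ol C\cap F$ have bound $\kappa_i$. For $\phi\in C$, we say that $\phi$ with bound $e$ and $\ol\phi$ with bound $e'$ \emph{match} if $e\le e'$.
\end{definition}

One may read a bound as the stage of an approximation of a fixpoint. Matching formulas can then be cut against each other.

\begin{definition}[Multicut]
A \emph{chain} is a finite sequence of clauses on a scale, each with a designated bounded formula, its \emph{head}. Every other bounded formula of a clause must match the head of an earlier clause. A clause \emph{closes} a chain if each of its bounded formulas matches a head of the chain. A \emph{multicut over $(\Delta,\age)$} consists of a scale, a chain and a closing clause, all over $(\Delta,\age)$. It is \emph{small} if it has at most $N:=n(n^2+1)+1$ clauses and every level carries a clause.
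\end{definition}

All labels of a small multicut are positive, since weights are.

\subsection{Saturated chains}\label{sub.sat}

Given a chain and $\phi\in C$, let $\alpha(\phi)$ be the least bound with which $\phi$ is a head, or $\infty$ if there is none. Let $\beta(\phi)$ be the greatest bound with which $\ol\phi$ is a head, or $0$ if there is none. Thus $\phi$ with bound $e\geq1$ matches a head iff $e\le\beta(\phi)$, and $\ol\phi$ with bound $e$ matches a head iff $\alpha(\phi)\le e$.

A head $\phi$ with bound $e$ is \emph{new} if $e<\alpha(\phi)$. A head $\ol\phi$ with bound $e$ is \emph{new} if $e>\beta(\phi)$. A chain is \emph{saturated} if it cannot be extended by a clause with a new head.

\begin{lemma}\label{lem.sat}
On every scale and over every $(\Delta,\age)$ there is a saturated chain with fewer than $N$ clauses.
\end{lemma}
\begin{proof}
Start with the empty chain, and repeat the following \emph{pass} until it adds nothing.
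\begin{enumerate}
\item As long as possible, extend the chain by a clause with a new head in $C$, each time choosing one whose head has the least bound.
\item As long as possible, extend the chain by a clause with a new head in $\ol C$, each time choosing one whose head has the greatest bound.
\end{enumerate}
Throughout, $\alpha$ only decreases and $\beta$ only increases.

Suppose that phase 1 adds the head $\phi$ with bound $e$. A clause that becomes available through this contains $\ol\phi$ with a bound $\ge e$, so its level exceeds $e$. Hence the bounds chosen during the phase never decrease, and no formula is chosen twice. Suppose that phase 2 adds the head $\ol\phi$ with bound $e$. A clause that becomes available through this has level $\le e$, so its formulas in $\ol C$ have bounds $<e$. Again no formula is chosen twice. So a pass adds at most $2|C|\le n$ clauses.

Consider a pass other than the first that adds a clause. It must do so already in phase 1. Let its first clause have head $\phi$ and level $i$. This clause could not be added at the end of the previous phase 1, and $\alpha$ has not changed since. So it contains some $\psi\in C$ such that $\beta(\psi)<i$ held then and $i\le\beta(\psi)$ holds now. At that earlier time $\beta(\psi)<i<\alpha(\phi)$. Once the clause is added we have $\alpha(\phi)\le\beta(\psi)$, and this persists. Each pair $(\phi,\psi)$ can change in this way only once. Hence at most $n^2+1$ passes add clauses.
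\end{proof}

\subsection{Reduction of multicuts}\label{sub.red}

Put $b:=2(n+1)$. The \emph{refinement} of a scale with positive labels replaces level $i$ by the levels $b(i-1)+1,\dots,bi$. These form $n+1$ pairs $\{g+1,g+2\}$ with $g$ even. For each pair put
\[
(\lambda'_{g+1},\kappa'_{g+1}):=
\begin{cases}(\lambda_i,\,b\kappa_i)&\text{if }\kappa_i>0,\\(0,0)&\text{if }\kappa_i=0,\end{cases}
\qquad
(\lambda'_{g+2},\kappa'_{g+2}):=(\lambda_i-1,\,g+1).
\]

\begin{lemma}\label{lem.reduce}
Suppose that there is a small multicut $\mathcal M$ over $(\Delta,\age)$, with all ages below $A$. Let $(v,c)$ be a $\Theta'$-challenge that is legal at $\Delta$. Then there is an answer, leading to some $(\Delta',\age')$, such that the refinement of the scale of $\mathcal M$ carries a multicut over $(\Delta',\age')$ with at most $N$ clauses.
\end{lemma}
\begin{proof}
Let $B:=B(\Delta,v,c)$ and $\Delta^\circ:=\{\psi\mid\dia\psi\in B\}$. Define $\age^\circ$ like $\age'$, but use only parents that arise from diamonds. For every answer we have $\Delta^\circ\subseteq\Delta'$ and $\age^\circ\le\age'$. So clauses over $(\Delta^\circ,\age^\circ)$ are clauses over $(\Delta',\age')$. Let $P$ be the saturated chain over $(\Delta^\circ,\age^\circ)$ on the refined scale given by Lemma~\ref{lem.sat}, with its functions $\alpha$ and $\beta$. We shall find an answer and a clause that closes $P$.

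\medskip\noindent\emph{Selecting a clause of $\mathcal M$.}
Define $t\colon C\cup\Theta'\to\mathbb N\cup\{\infty\}$ as follows. On $\Theta'$ and on literals, $t$ is $0$ for true formulas and $\infty$ for false ones. On the other formulas of $C$ put
\begin{align*}
t(\Box\psi)&:=\alpha(\psi), & t(\phi\land\psi)&:=\max\{t(\phi),t(\psi)\},\\
t(\dia\psi)&:=\beta(\psi)+1, & t(\phi\lor\psi)&:=\min\{t(\phi),t(\psi)\},
\end{align*}
and give a unary formula the value of its successor. Note that $t\ge1$ on the modal formulas of $C$.

For $\phi\in C$, say that $\phi$ with bound $e$ \emph{holds} if $t(\phi)\le be$, and that $\ol\phi$ with bound $e$ holds if $t(\phi)>be$. Two matching formulas cannot both hold. Let $(q,i)$, with $q=(\Gamma,F)$, be the first clause of $\mathcal M$ whose head does not hold, or the closing clause if all heads hold. Then none of its bounded formulas holds. That is, for $\phi\in C$,
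\begin{equation}\label{eq.fail}
\phi\in\Gamma\ \Rightarrow\ t(\phi)>bi,\qquad
\ol\phi\in\Gamma\ \Rightarrow\ t(\phi)\le b(i-1),\qquad
\ol\phi\in F\ \Rightarrow\ t(\phi)\le b\kappa_i .
\end{equation}

\noindent\emph{Challenging this clause.}
One of the $n+1$ pairs $\{g+1,g+2\}$ that replace level $i$ contains no value $t(\xi)$ with $\xi\in C$ modal. Fix such a pair. We have $b(i-1)\le g<bi$.

Extend $v$ to $v^*$ by declaring a modal formula $\xi\in C$ true iff $t(\xi)\le g$. By induction, every $\phi\in C$ is true iff $t(\phi)\le g$. Extend $c$ to $c^*$ as follows. At a conjunction in $C$ choose a conjunct with the greatest value of $t$. At a conjunction in $\ol C$ choose a conjunct whose negation has the least value of $t$. False conjunctions receive false conjuncts, so $(v^*,c^*)$ is a $\Theta$-challenge. For $\phi,\psi\in C$ we also have
\begin{equation}\label{eq.mono}
\ol\phi\text{ reaches }\ol\psi\ \Rightarrow\ t(\psi)\le t(\phi).
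\end{equation}

By \eqref{eq.fail}, each formula of $\Gamma$ lies in $\Delta$ or is false. Hence $(v^*,c^*)$ is legal at $\Gamma$, and each member of $B^*:=B(\Gamma,v^*,c^*)$ lies in $B$ or is a false formula of $C\cup\ol C$. The ranking $r$ provides an answer $\Box\theta\in B^*$ with next position $q'=(\Gamma',F')$.

If $\Box\theta\in B$, let $(\Delta^*,\age^*)$ be the pair $(\Delta',\age')$ for this answer. Otherwise let it be $(\Delta^\circ,\age^\circ)$. Put $j:=g+1$ if the round from $q$ to $q'$ is not a reset and $F'\subseteq\ol C$. Put $j:=g+2$ otherwise.

Suppose that $j=g+1$. Every formula of $F'$ is the successor of a unique modal formula $\ol\xi\in\ol C$, and $\ol\xi$ is reached from $F\cap\ol C$. By \eqref{eq.fail} and \eqref{eq.mono},
\begin{equation}\label{eq.focus}
1\le t(\xi)\le b\kappa_i .
\end{equation}
As $F'\ne\emptyset$, it follows that $\kappa_i>0$. So in this case level $j$ has label $\lambda_i$ and pointer $b\kappa_i$.

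\claim{1} $(q',j)$ is a clause over $(\Delta^*,\age^*)$.

\claimproof{1}
A formula of $\Gamma'$ outside $C\cup\ol C$ comes from a diamond in $B$ or from an answer in $B$, so it lies in $\Delta^*$. It remains to bound the weight. If the round is a reset, then $r(q')<r(q)$ and the weight drops below $\lambda_i$. Otherwise $r(q')\le r(q)$, and every $\psi\in F'\setminus\ol C$ has a parent $\chi\in F\setminus\ol C\subseteq\Delta$. The modal formula between $\chi$ and $\psi$ lies in $B$, so $\age^*(\psi)\ge\age(\chi)+1$. Hence $\wt_{\age^*}(q')\le\wt_\age(q)\le\lambda_i$, and the first inequality is strict unless $F'\subseteq\ol C$. In all cases the weight is at most $\lambda'_j$.
\claimend

\claim{2} Let $\xi\in B^*\cap(C\cup\ol C)$ be a diamond or the answer, and let $e$ be the bound of its successor in $(q',j)$. If $\xi\in C$ then $e<t(\xi)$. If $\xi\in\ol C$ then $t(\ol\xi)\le e$.

\claimproof{2}
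The formula $\xi$ is false. If $\xi\in C$ then $t(\xi)>g$, and by the choice of $g$ even $t(\xi)>g+2\ge j=e$. If $\xi\in\ol C$ then $t(\ol\xi)\le g\le j-1$. Here $e=j-1$, unless $j=g+1$ and the successor of $\xi$ lies in $F'$. In that case $e=b\kappa_i$ and \eqref{eq.focus} applies.
\claimend

For $\dia\psi\in B^*\cap C$, Claim 2 gives $e\le\beta(\psi)$. For $\dia\psi\in B^*\cap\ol C$ it gives $\alpha(\ol\psi)\le e$. So every bounded formula of $(q',j)$ that comes from a diamond matches a head of $P$.

Suppose that $\Box\theta\notin B$. Then $(q',j)$ with head $\theta$ extends $P$ over $(\Delta^\circ,\age^\circ)$. By Claim 2 the bound $e$ of $\theta$ satisfies $e<\alpha(\theta)$ if $\theta\in C$, and $e>\beta(\ol\theta)$ if $\theta\in\ol C$. So the head is new, which contradicts saturation. Therefore $\Box\theta\in B$ is an answer to $(v,c)$, and $(q',j)$ closes $P$.
\end{proof}

To make the new multicut small we \emph{prune} it. Delete the levels that carry no clause, and let $h(e)$ be the number of remaining levels $\le e$. A remaining level $i$ becomes level $h(i)$. It keeps its label, and its pointer $\kappa$ becomes $h(\kappa)$. Since $h(i-1)=h(i)-1$, every bound $e$ becomes $h(e)$. As $h$ is monotone, matching formulas still match.

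\subsection{Proof of termination}\label{sub.term}

Define functions $H_\lambda\colon\mathbb N^2\to\mathbb N$ by $H_0(x,y):=y+1$ and, for $\lambda>0$, by recursion on $(\lambda,x)$:
\[
G_{\lambda,x}(y):=\max\bigl(\{H_{\lambda-1}(y,y)\}\cup\{H_\lambda(x',y)\mid x'<x\}\bigr),
\qquad H_\lambda(x,y):=G_{\lambda,x}^{\,b}(y)+1 .
\]
Here $G^b$ is the $b$-th iterate. By induction, $H_\lambda(x,y)$ and $G_{\lambda,x}(y)$ exceed $y$ and are non-decreasing in $x$ and $y$. For a scale with $L$ levels put $w_0:=0$ and $w_i:=H_{\lambda_i}(w_{\kappa_i},w_{i-1})$. The \emph{value} of the scale is $w_L$.

\begin{lemma}\label{lem.value}
Refinement strictly decreases the value of a non-empty scale. Pruning does not increase it.
\end{lemma}
\begin{proof}
Let $w'$ belong to the refinement. We show $w'_{bi}<w_i$ by induction on $i\ge1$. Put $G:=G_{\lambda_i,w_{\kappa_i}}$. Each level $j$ that replaces $i$ satisfies $w'_j\le G(w'_{j-1})$. This is immediate for the second level of a pair and for levels of the form $(0,0)$. For a level of the form $(\lambda_i,b\kappa_i)$ we have $0<\kappa_i<i$, and it follows from the induction hypothesis $w'_{b\kappa_i}<w_{\kappa_i}$. Since $w'_{b(i-1)}\le w_{i-1}$, we obtain $w'_{bi}\le G^b(w_{i-1})<w_i$.

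If $w''$ belongs to a pruned scale, then $w''_{h(e)}\le w_e$ by induction on $e$ and monotonicity.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem.main}]
A state consists of a $\Theta'$-position with set of formulas $\Delta$, the ages, and a small multicut over $(\Delta,\age)$. Let $q_0$ be the initial position. Initially all ages are $0$, the scale has the single level $(\wt_\age(q_0),0)$, the chain is empty and the closing clause is $(q_0,1)$. A transition takes the first answer and multicut satisfying Lemma~\ref{lem.reduce}, in some fixed order, and prunes the multicut.

This transition is defined after every incomplete play, and it decreases the value of the scale by Lemma~\ref{lem.value}. So the strategy is terminating. Labels never exceed $(A+1)(M+1)$, so a state has $O(nN)$ bits. A transition is found by enumerating strings of polynomial length and checking them with the oracle $r$. Now apply Lemma~\ref{lem.fold}.
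\end{proof}

\section{Cut elimination theorem}\label{sec.theorem}

\begin{theorem}[Cut elimination in polynomial space]\label{thm.main}
There is an algorithm that transforms every \Focus-proof or proof graph $\pi$ of a sequent $\Sigma$ into a cut-free and contraction-free proof graph of $\Sigma$ with $2^{O(|\Sigma|)}$ vertices, using space polynomial in $|\pi|$.
\end{theorem}
\begin{proof}
Start with Lemma~\ref{lem.initial} and apply Lemma~\ref{lem.main} at most $n$ times, until the cut set is empty. No ranking is stored. Each oracle call is answered by running the previous algorithm on the position in question. The recursion has depth at most $n+1$, and each level uses space bounded by one fixed polynomial in $|\pi|$. So we can evaluate an $\emptyset$-ranking $r$ in polynomial space.

For each position $q=(\Gamma,F)$ with $r(q)<\infty$ we build a derivation of $S_q:=F^f,(\Gamma\setminus F)^u$. List the Boolean and fixpoint formulas of $\Phi$ so that each precedes those of its successors that are on the list. This is possible by guardedness. Go through the list, and whenever the formula is present do the following:
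\begin{enumerate}
\item apply its rule;
\item use $\mathsf u$ to unfocus the resulting formulas that lie outside its component;
\item use $\mathsf w$ to remove duplicates, keeping a copy in focus if there is one.
\end{enumerate}
Each conjunction is treated at most once on a branch, so the branch agrees with some choice $c$ of conjuncts. Its last sequent consists of the literals and modal formulas reached from $\Gamma$. Such a formula is in focus iff it is reached from a member of $F$ in the same component.

If the sequent contains complementary literals, weaken it to an axiom. Otherwise choose $v$ falsifying its literals. Then $(v,c)$ is legal, and $r$ provides an answer with next position $q'$. Weaken the literals and the other boxes, apply $\Box$, and remove a possible duplicate as in step 3. The successor of a navy modal formula lies in the same component. So the formulas now in focus are exactly those with a parent in $F$. If the round is a reset, apply $\mathsf f$ to the navy formulas. We have arrived at $S_{q'}$, and we identify this leaf with the root of the derivation for $q'$.

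A cycle in the resulting graph is a sequence of rounds, so it contains a $\Box$ rule. Along it $r$ is constant, so there is no reset. Hence it contains no $\mathsf f$ rule, and all its sequents have a formula in focus. Finally, $\Sigma$ follows from the sequent of the initial position by $\mathsf u$ and $\mathsf w$. So we have a proof graph of $\Sigma$ without $\mathsf{cut}$ and $\mathsf c$.

A vertex is named by a position and an address in a binary tree of height $O(|\Sigma|)$, that is, by $O(|\Sigma|)$ bits. Its label and premises are computed in polynomial space from $r$. The algorithm runs through all names and prints these data.
\end{proof}

\begin{corollary}
Every \Focus-proof $\pi$ of $\Sigma$ can be transformed in doubly exponential time into a cut-free and contraction-free \Focus-proof of height $2^{O(|\Sigma|)}$. Given the address of a node of this tree on a read-only tape, its sequent and rule can be computed in space polynomial in $|\pi|$.
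\end{corollary}
\begin{proof}
Unravel the graph as in Lemma~\ref{lem.graphs}(1). To find a node, follow its address through the graph. Two pointers into the address suffice to detect a repeated vertex.
\end{proof}

Presumably the space bound cannot be met without the proof $\pi$.

\begin{proposition}\label{prop.search}
If some algorithm computes a cut-free proof graph of every valid sequent $\Sigma$ in space polynomial in $|\Sigma|$, then $\PSPACE=\EXPTIME$.
\end{proposition}
\begin{proof}
Run the algorithm on an arbitrary sequent, and reject if it exceeds its space bound or loops. Check that the output is a proof graph of the sequent, recomputing its symbols when they are needed. The condition on cycles reduces to reachability. By soundness \cite{MV}, this decides validity in polynomial space. Validity is $\EXPTIME$-hard already for one modality together with its reflexive transitive closure \cite{FL}, and such formulas translate linearly into ours.
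\end{proof}

\section{Lower bound}\label{sec.lower}

We now construct sequents that have short \Focus-proofs, but whose cut-free proofs must evaluate quantified Boolean formulas. A proof can be padded with long runs of structural rules, so we measure the cost of moving from one modal rule to the next.

\begin{definition}[Step function]
Let $\mathcal G$ be a cut-free proof graph of $\Sigma$. Let $u$ be a vertex, and let $c$ choose a side of each conjunction in $\Clos(\Sigma^-)$. Follow $c$ from $u$ to the first axiom or $\Box$ rule. In the second case $\step(u,c)$ consists of the box formula and the premise of that rule. In the first case, and on strings that are not vertices, it is an error value.
\end{definition}

\subsection{The sequents}

Let $\theta(x_1,\dots,x_k)$ be a propositional formula with $k\ge1$, and let $f_0,\dots,f_{k-1}\in\{\land,\lor\}$. For binary words $d$ put $\val(d):=\theta(d)$ if $|d|=k$, and $\val(d):=f_{|d|}(\val(d0),\val(d1))$ if $|d|<k$. So $\val(\varepsilon)$ is the value of a quantified Boolean formula.

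We write $\phi^1:=\phi$, $\phi^0:=\ol\phi$, $\Box^*\phi:=\nu z.(\phi\land\Box z)$ and $\dia^*\phi:=\mu z.(\phi\lor\dia z)$. The propositions $x_i$ hold a word $d$, and a proposition $p$ holds a \emph{claim} about $\val(d)$. We also use \emph{markers} $l_0,\dots,l_k$ and $m_{i,a}$, for $1\le i\le k$ and $a\in\{0,1\}$. These are satisfiable and pairwise incompatible conjunctions of literals in further propositions. Let $T$ be the conjunction of the following formulas, for all $a,a_0,a_1\in\{0,1\}$:
\begin{align*}
&\dia m_{i,a} &&(1\le i\le k)\tag{T1}\\
&\dia(l_0\land p^a)\tag{T2}\\
&l_j\land p^{f_j(a_0,a_1)}\to\dia\bigl(l_{j+1}\land((x_{j+1}^0\land p^{a_0})\lor(x_{j+1}^1\land p^{a_1}))\bigr) &&(0\le j<k)\tag{T3}\\
&x_i^a\to\Box(l_{j+1}\to x_i^a) &&(1\le i\le j<k)\tag{T4}\\
&l_k\to(p\leftrightarrow\ol\theta).\tag{T5}
\end{align*}
Our sequent consists of the single formula $R:=\dia^*\ol T$, out of focus.

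Its negation $\Box^*T$ describes a repeated game. The prover claims a value for a word and justifies it by claims for its two extensions. The opponent continues with one of them. The formula says that the opponent always ends up exposing a false claim.

\subsection{Short proofs with cut}

A \emph{Hilbert derivation} uses modus ponens, the rule $\phi\,/\,\Box^*\phi$, a fixed finite complete set of propositional axiom schemes, and the schemes
\begin{gather*}
\Box(\phi\to\psi)\to(\Box\phi\to\Box\psi),\qquad \Box^*(\phi\to\psi)\to(\Box^*\phi\to\Box^*\psi),\\
\Box^*\phi\to\Box\phi,\qquad\Box^*\phi\to\Box^*\Box^*\phi,\qquad\eta x.\phi\leftrightarrow\phi[\eta x.\phi/x].
\end{gather*}

\begin{lemma}\label{lem.hilbert}
A Hilbert derivation of $\phi$ can be converted into a \Focus-proof of $\phi^u$, in time polynomial in its length and in the lengths of the formulas in the closure of its lines.
\end{lemma}
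\begin{proof}
We first prove $\psi^u,\ol\psi^{\,u}$ with linearly many nodes. Decompose both formulas together along the syntax tree of $\psi$, and let each variable give a repeat leaf whose companion is at its binder. In a strongly connected part of this tree with back edges, all binders have the same kind. On entering such a part, put exactly the formula with the $\nu$-binders in focus. It stays in focus within the part, and by guardedness all repeat paths are successful.

Write $\Gamma\Rightarrow\psi$ for the sequent consisting of $\psi$ and the negations of the formulas in $\Gamma$, all out of focus. From $\Box^*\Gamma\Rightarrow\psi$ we obtain $\Box^*\Gamma\Rightarrow\Box^*\psi$ with one cycle. Focus $\Box^*\psi$ and apply $\nu$ and $\land$. The left premise is the given sequent, after $\mathsf u$. In the right premise, reduce each $\dia^*\ol\gamma$ to $\dia\dia^*\ol\gamma$ by $\mu$, $\lor$ and $\mathsf w$. Then $\Box$ gives a repeat.

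With this rule, every axiom follows from identity sequents in a bounded number of steps. If $\phi_1,\dots,\phi_s$ is the derivation, we obtain in the same way, with weakening, a proof of $\Box^*\phi_1,\dots,\Box^*\phi_{i-1}\Rightarrow\Box^*\phi_i$ for each $i$, and one of $\Box^*\phi_s\Rightarrow\phi_s$. Join these by cuts and contractions. Each is used once, so the result is a tree of polynomial size.
\end{proof}

\begin{lemma}\label{lem.short}
A \Focus-proof of $R^u$ can be constructed in time polynomial in $k$ and the length of $\theta$.
\end{lemma}
\begin{proof}
Informally, call a word \emph{bad} if states with either claim about it are reachable. The empty word is bad, a bad word shorter than $k$ has a bad extension, and no word of length $k$ is bad. We use formulas $S_1,\dots,S_k$ that spell out a bad word.

For formulas $Y=(Y_{i,a})$ put
\[
N_j[Y]:=\bigwedge_{1\le i\le j}\ \bigvee_{a}\,(x_i^a\land Y_{i,a}),\qquad
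\delta_{j,1}[Y]:=\bigwedge_a\dia^*\bigl(l_j\land x_j\land p^a\land N_{j-1}[Y]\bigr),
\]
omitting empty conjunctions. Let $\delta_{j,0}[Y]$ be the negation of $\delta_{j,1}[Y]$, with each $\ol{Y_{i,a}}$ replaced by $Y_{i,1-a}$. We want $S_j\leftrightarrow\delta_{j,1}[S]$, where $[S]$ means $Y_{i,a}:=S_i^a$. Taken as a definition this would give formulas of exponential length, which we avoid by using the markers $m_{i,a}$.

Write $\delta_{j,e}\langle W\rangle$ for $\delta_{j,e}[Y]$ with $Y_{i,a}:=\dia(m_{i,a}\land W)$. Put $W_0:=p$ and
\begin{align*}
V_j&:=\mu y.\bigl((\ol{m_{j,1}}\land W_{j-1})\lor(m_{j,1}\land\delta_{j,1}\langle y\rangle)\bigr),\\
W_j&:=\nu y.\bigl((\ol{m_{j,0}}\land V_j)\lor(m_{j,0}\land\delta_{j,0}\langle y\rangle)\bigr),\qquad
S_j:=\delta_{j,1}\langle W_{j-1}\rangle .
\end{align*}
These formulas are closed and guarded. They are alternation-free because $\delta_{j,1}$ contains only $\mu$-binders and $\delta_{j,0}$ only $\nu$-binders. They have polynomial length because $W_{j-1}$ occurs once in $W_j$. Every fixpoint subformula is closed or has one free variable, which is bound by a closed one. So the formulas in their closure have polynomial length too.

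By Lemma~\ref{lem.hilbert} it suffices to give a Hilbert derivation of $R$. Each step below takes polynomially many lines of normal modal reasoning. Call $\phi$ \emph{persistent} if we can derive $\phi\to\Box^*\phi$, and put
\[
J:=\Box^*T\land\bigwedge_j\bigl(\Box^*S_j\lor\Box^*\ol{S_j}\bigr).
\]
Each conjunct of $J$ is persistent. So is $\ol{S_j}$, being a disjunction of $\Box^*$-formulas. From $\Box^*S_j\lor\dia^*\ol{S_j}$ we therefore get $\dia^*(\Box^*S_j\lor\Box^*\ol{S_j})$. Applying this for $j=1,\dots,k$ in turn gives $\Box^*T\to\dia^*J$. It remains to refute $J$.

From now on we reason under the hypothesis $J$. Since $J$ is persistent, we may use necessitation and replace equivalents under $\Box,\dia,\Box^*,\dia^*$. We have $T$, and each $S_i$ is \emph{stable}, meaning that $S_i^a\to\Box^*S_i^a$ for both $a$.

\claim{1} For all $1\le i\le j\le k$ and all $a$ we can derive $m_{i,a}\to(W_j\leftrightarrow S_i^a)$ and $S_j\leftrightarrow\delta_{j,1}[S]$.

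\claimproof{1}
We use induction on $j$. Let $W$ be any of $W_{j-1},V_j,W_j$. By the fixpoint axiom, these three formulas agree under $m_{i,a}$ for $i<j$. So $m_{i,a}\to(W\leftrightarrow S_i^a)$ for $i<j$. By (T1) and stability, $\dia(m_{i,a}\land W)\leftrightarrow S_i^a$. Hence $\delta_{j,e}\langle W\rangle\leftrightarrow\delta_{j,e}[S]$ for both $e$. For $W=W_{j-1}$ this gives $S_j\leftrightarrow\delta_{j,1}[S]$. For $W=V_j$ and $W=W_j$, together with the fixpoint axiom, it gives the cases $m_{j,1}$ and $m_{j,0}$.
\claimend

\claim{2} For all $0\le j\le k$ and all $a$ we can derive $\dia^*(l_j\land p^a\land N_j[S])$.

\claimproof{2}
For $j=0$ use (T2). Assume the claim for $j$ and put $E_{e,a}:=\dia^*(l_{j+1}\land x_{j+1}^e\land p^a\land N_j[S])$. By (T3), (T4) and stability we have $E_{0,a_0}\lor E_{1,a_1}$ for all $a_0,a_1$. Hence $(E_{0,0}\land E_{0,1})\lor(E_{1,0}\land E_{1,1})$. By Claim 1 the second disjunct is equivalent to $S_{j+1}$. So $S_{j+1}^e\to E_{e,a}$ for all $e$ and $a$. The claim for $j+1$ follows from the stability of $S_{j+1}$.
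\claimend

Let $\theta_S:=\theta(S_1,\dots,S_k)$. By induction on $\theta$, the formula $\theta_S$ is stable and $N_k[S]\to(\theta\leftrightarrow\theta_S)$. Claim 2 and (T5) give both $\dia^*\theta_S$ and $\dia^*\ol{\theta_S}$, which contradicts stability.
\end{proof}

\subsection{Cut-free proofs}

For a word $d$ with $|d|\le k$ and a bit $a$, fix an assignment $s(d,a)$ to the propositions. It satisfies $l_{|d|}$ and $p^a$, gives $x_i$ the value $d_i$ for $i\le|d|$, and gives the other $x_i$ the value $0$. For any assignment $s$, let $c_s$ choose the left conjunct if that is propositional and false under $s$, and the right conjunct otherwise.

Let $\mathcal G$ be a cut-free proof graph of $R^u$. The \emph{run} from a vertex $u$ and a claim $a$ along $d\in\{0,1\}^k$ starts with $u_0:=u$ and $e_0:=a$. For $j<k$, put $s_j:=s(d_1\cdots d_j,e_j)$ and compute $\step(u_j,c_{s_j})$. The run fails unless the box formula is the negated conclusion of an instance of (T3) for this $j$ with $f_j(a_0,a_1)=e_j$. If it is, let $u_{j+1}$ be the premise and put $e_{j+1}:=a_{d_{j+1}}$. The run \emph{succeeds} if it does not fail and $e_k=\theta(d)$. We call $(u,a)$ \emph{perfect} if all its runs succeed.

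The claim $e_j$ depends only on $d_1\cdots d_j$. So downward induction on $j$ shows that
\begin{equation}\label{eq.correct}
e_j=\val(d_1\cdots d_j)\quad\text{in every run from a perfect pair.}
\end{equation}

\begin{lemma}\label{lem.perfect}
Every cut-free proof graph $\mathcal G$ of $R^u$ has a perfect pair. If $\theta$ is the parity function, then $\mathcal G$ has at least $2^{k-1}$ vertices.
\end{lemma}
\begin{proof}
Discard the vertices that are not reachable from the root. The closure of $R$ contains no navy formula, so $\mathcal G$ is acyclic by Lemma~\ref{lem.graphs}(2). We ignore annotations. Call $(u,s)$ \emph{admissible} if the assignment $s$ satisfies (T5), and each formula at $u$ is $R$ or a propositional formula false under $s$. Call it \emph{initial} if moreover $s=s(\varepsilon,a)$ for some $a$.

Follow $c_s$ from an admissible pair $(u,s)$. All propositional formulas on the way are false under $s$, so we arrive at a $\Box$ rule, with premise $u'$ say. Each modal formula on the way is $\dia R$ or the negated conclusion of a conjunct of $T$ whose premise, if any, is true under $s$. So the box formula is $\Box\ol\chi$, where $\dia\chi$ is such a conclusion in (T1), (T2) or (T3). We call this the \emph{type} of the step. Each formula at $u'$ is one of
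\begin{equation}\label{eq.premise}
R,\qquad\ol\chi,\qquad l_{j+1}\land x_i^{1-s(x_i)}\quad(1\le i\le j<k).
\end{equation}

After a step of type (T2), the vertex $u'$ belongs to an initial pair. After a step of type (T1), it forms an admissible pair with any assignment satisfying the marker $\chi$. No premise of (T3) is true under such an assignment, so the next step has type (T1) or (T2) again. Since $\mathcal G$ is acyclic, we conclude:
\begin{itemize}
\item[($*$)] if the step from an admissible pair $(u,s)$ does not have type (T3), then some vertex strictly after $u$ belongs to an initial pair.
\end{itemize}
The root, with an assignment satisfying $m_{1,0}$, is admissible. By ($*$), initial pairs exist. Choose one, $(u,s(\varepsilon,a))$, with $u$ as late as possible in a topological order of $\mathcal G$.

Consider a run from $(u,a)$. If $j<k$ and $(u_j,s_j)$ is admissible, then by ($*$) and the choice of $u$ the step has type (T3). So the run does not fail. The assignment $s_{j+1}:=s(d_1\cdots d_{j+1},e_{j+1})$ falsifies the propositional formulas in \eqref{eq.premise}. Thus $(u_{j+1},s_{j+1})$ is admissible provided that $s_{j+1}$ satisfies (T5), which is vacuous for $j+1<k$. No premise of (T3) is true under $s_k$. So by ($*$) the pair $(u_k,s_k)$ is not admissible. Hence $s_k$ violates (T5), that is, $e_k=\theta(d)$. This shows that $(u,a)$ is perfect.

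Now let $\theta$ be parity and $1\le i<k$. Suppose that $l_k\land x_i^{1-d_i}$ does not occur at $u_k$. Flipping $x_i$ in $s_k$ then makes (T5) true and leaves all propositional formulas at $u_k$ false. This gives an admissible pair, and ($*$) contradicts the choice of $u$. So this formula occurs at $u_k$, while $l_k\land x_i^{d_i}$ does not. Hence $u_k$ determines $d_1\cdots d_{k-1}$.
\end{proof}

\begin{theorem}[Optimality]\label{thm.lower}
Assign to each \Focus-proof $\pi$, in any way, a cut-free proof graph $\mathcal G_\pi$ of the same sequent.
\begin{enumerate}
\item For some fixed $\epsilon>0$ and infinitely many $\pi$, the graph $\mathcal G_\pi$ has at least $2^{|\pi|^\epsilon}$ vertices. In particular, it cannot be produced in space $|\pi|^{o(1)}$.
\item Suppose that the vertices of $\mathcal G_\pi$ are strings of length polynomial in $|\pi|$, and let $\step(\pi,u,c)$ be its step function. Then
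\[
\PSPACE\subseteq(\Sigma_2^p)^{\step}\qquad\text{and}\qquad\PSPACE\subseteq\mathrm P^{\step}/\mathrm{poly}.
\]
In particular, $\step$ is not computable within the polynomial hierarchy unless that hierarchy equals $\PSPACE$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Parity has formulas of length polynomial in $k$. Apply Lemmas~\ref{lem.short} and~\ref{lem.perfect}.

(2) Evaluating quantified Boolean formulas is $\PSPACE$-complete \cite{SM}. Given one, construct $\pi$ by Lemma~\ref{lem.short}. By Lemma~\ref{lem.perfect} and \eqref{eq.correct}, the formula is true iff there is a vertex $u$ of $\mathcal G_\pi$ such that for all $d$ the run from $(u,1)$ along $d$ succeeds. A run takes polynomial time and $k$ calls to $\step$. This gives the first inclusion.

For a language in $\PSPACE$ and an input length $h$, the same reduction gives a quantified Boolean formula of polynomial size whose free variables $x_1,\dots,x_h$ hold the input. Choose $f_0,\dots,f_{h-1}$ arbitrarily, so that $\val(d)$ decides membership for $|d|=h$. Take $\pi$ and a perfect pair as advice. By \eqref{eq.correct}, the first $h$ steps of a run compute $\val(d)$.
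\end{proof}

\begin{corollary}
The following are equivalent.
\begin{enumerate}
\item Every \Focus-proof $\pi$ has a cut-free proof graph of the same sequent whose step function is computed by a Boolean circuit of size polynomial in $|\pi|$.
\item $\PSPACE\subseteq\mathrm{P/poly}$.
\end{enumerate}
\end{corollary}
\begin{proof}
If (1) holds, add the circuit to the advice in the proof of Theorem~\ref{thm.lower}(2). Conversely, the step function of the graphs in Theorem~\ref{thm.main} is computable in polynomial space, and its arguments and values have polynomial length.
\end{proof}

\section{Conclusion}\label{sec.conc}

Cuts and contractions can be eliminated from \Focus-proofs in polynomial space, and Theorem~\ref{thm.lower} shows that this class is the right one. The upper bound uses neither Kripke models nor completeness.

Two limits of the result should be stated. First, our procedure is not a sequence of the reductions of \cite{AK}. Saturation and folding replace parts of a proof by other parts that are at least as good. So we have determined the complexity of the problem, while the running time of that particular algorithm remains unknown.

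Second, we have not extended the upper bound to the full modal $\mu$-calculus. We use that only one of $C$ and $\ol C$ can carry the focus, so that all pointers in a scale go in the same direction. With alternation, both sides of a cut can make progress within one component. We leave open whether cut elimination for cyclic proofs of the full calculus is still possible in polynomial space.

\end{document}
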